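\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Gam}{\mathit{\Gamma}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spech}{Spec^h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem*{conv*}{Conventions}
\theoremstyle{remark}
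\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{On the derived category of a ring of derived invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ act on a finitely generated commutative algebra $A$ over a noetherian ring. We show that the localizing subcategories of the derived category of the ring of derived invariants correspond bijectively to the subsets of the homogeneous spectrum of $H^*(G,A)$, provided that each stabilizer either is smooth or has solvable reduced identity component. This covers all actions of $\SL_2$, and also all actions of finite group schemes over a field. A graded version classifies twist-closed subcategories. As an application we extend Quillen's dimension theorem to actions of reductive groups with smooth stabilizers.
\end{abstract}

\maketitle
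\tableofcontents

\section{Introduction}

Neeman~\cite{Neeman} proved that the localizing subcategories of the derived category of a commutative noetherian ring are parametrized by the subsets of its spectrum. Dell'Ambrogio and Stevenson~\cite{DS} extended this to graded rings, where twist-closed localizing subcategories correspond to sets of homogeneous primes. A grading is an action of a diagonalizable group, so one is led to ask what remains true for other groups.

Away from characteristic zero, taking invariants under a reductive group $G$ is rarely exact. The natural object attached to a $G$-algebra $A$ is then the ring of \emph{derived invariants} $C(G,A)$. It is a commutative ring spectrum whose graded coefficient ring is the rational cohomology $H^*(G,A)$, and its perfect modules form the thick subcategory generated by $A$ in the equivariant derived category. By a theorem of Touz\'e and van der Kallen~\cite{TvdK,vdK} the ring $H^*(G,A)$ is noetherian. This provides a candidate for the parameter space.

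Following Hovey, Palmieri and Strickland~\cite{HPS} and Benson, Iyengar and Krause~\cite{BIK}, a classification for a ring spectrum with noetherian coefficients amounts to \emph{minimality} of the local category at each prime. Minimality is known for formal commutative dg rings~\cite{BIK}, for even regular coefficients~\cite{DSt}, for bounded connective dg rings~\cite{SW}, and for cochains on many classifying spaces~\cite{BG,BCHV,CG}. It is also known for representations of finite groups and finite group schemes~\cite{BIK2,BIKP,BBIKP}, and Lau~\cite{Lau} has classified thick tensor ideals for finite groups acting on rings. Derived invariants are in general unbounded and have singular coefficients. We know of no earlier classification of their localizing subcategories for a group of positive dimension that is not linearly reductive.

\begin{center}$***$\end{center}

Let $k$ be a commutative noetherian ring, and let $G$ be a flat closed subgroup scheme of some $\GL_n$ over $k$ such that $\GL_n/G$ is affine. Split reductive groups are of this form. Over a field, so are all reductive groups and all finite group schemes. We call an algebraic group scheme $H$ over an algebraically closed field \emph{almost solvable} if $(H_{\mathrm{red}})^\circ$ is solvable. This puts no condition on its infinitesimal part or on its group of components.

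\begin{thm*}
Let $A$ be a finitely generated commutative $k$-algebra with an action of $G$. Suppose that the stabilizer of each geometric point of $\Spec A$ is smooth or almost solvable. Then support gives an inclusion preserving bijection
\[
\left\{\begin{array}{c}\text{localizing subcategories}\\ \text{of } D(C(G,A))\end{array}\right\}
\ \longleftrightarrow\
\left\{\begin{array}{c}\text{subsets of}\\ \Spech H^*(G,A)\end{array}\right\}.
\]
\end{thm*}

This is Theorem~\ref{thm:main}. It implies a thick subcategory theorem and the telescope conjecture (Corollary~\ref{cor:telescope}). It also has a graded form (Corollary~\ref{cor:graded}), which for trivial $G$ is the classification of~\cite{DS} for finitely generated commutative algebras. In Section~\ref{sec:appl} we apply the method to the Krull dimension of $H^*(G,A)$.

The hypothesis on stabilizers is automatic when $G$ is finite, or is $\SL_2$ or $\mathrm{PGL}_2$. We would like to remove it for every $G$, and we have not succeeded. Remark~\ref{rem:open} describes what is left.

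The proof follows a fixed prime $\p$ down to a finite group scheme, where minimality is known from~\cite{BIKP}. Each step uses one descent principle (Lemma~\ref{lem:descent}). It says that minimality descends along a ring map as soon as the Koszul object at $\p$ is finitely built from modules of finite length over the target. Finite generation for Rees algebras then replaces $\Spec A$ by a single orbit (Lemmas~\ref{lem:rees} and~\ref{lem:orbit}). If its stabilizer is smooth, Kempf's instability theorem forces the orbit to be closed, and only the group of components matters. If the stabilizer is almost solvable, we remove its quotients $\Gm$ and $\Ga$ one at a time. The additive quotients are the delicate ones, because $H^*(\Ga,k)$ has infinitely many generators. We control all of them at once with Steenrod operations (Lemma~\ref{lem:Ga}).

\begin{conv*}
Ring spectra are commutative, that is, $E_\infty$. We write $H^*M$ for $\pi_{-*}M$. Elements, ideals and primes of graded rings are homogeneous, and length means graded length. For a family $\mathcal F$ of objects, $\langle\mathcal F\rangle$ and $\thick(\mathcal F)$ are the localizing and the thick subcategory it generates.
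\end{conv*}

\section{Definitions and basic results}

A ring spectrum $R$ is \emph{noetherian} if $H^*R$ is. Its derived category $D(R)$ is generated by $R$, so every localizing subcategory is a tensor ideal. For $x\in H^*R$ we write $M/x$ for the cone of $x$ on $M$, and $M/(x_1,\dots,x_r)$ for the iterated cone.

Let $R$ be noetherian and let $\p$ be a prime of $H^*R$, with graded residue field $k(\p)$. Choose generators $x_1,\dots,x_r$ of $\p$ and put
\[
Q_\p:=R_\p/(x_1,\dots,x_r),\qquad \supp M:=\{\p\mid Q_\p\otimes_R M\neq0\}.
\]
We collect some standard facts; see \cite[Chapter 6]{HPS} and~\cite{BIK}.

\begin{lemma}\label{lem:basic}
With the notation above, the following hold.
\begin{itemize}
\item[(i)] $Q_\p$ is compact in $D(R_\p)$, and a power of $\p$ acts on it as zero. In particular $Q_\p\in\thick(Q_\p/(a_1,\dots,a_m))$ for any $a_i\in\p$.
\item[(ii)] If $H^*M$ is finitely generated, then $H^*(Q_\p\otimes M)$ has finite length over $(H^*R)_\p$.
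\item[(iii)] $\langle Q_\p\rangle$ consists of the modules whose cohomology is $\p$-local and $\p$-torsion. Each nonzero object $M$ of it has $Q_\p\otimes M\ne0$.
\item[(iv)] $\langle Q_\p\rangle$ is also generated by the local cohomology object $\Gam_\p R$, and this object is indecomposable.
\item[(v)] If $H^*N$ has finite length over $(H^*R)_\p$ and $Q_\p\otimes M=0$, then $\Hom^*(M,N)=0$.
\end{itemize}
\end{lemma}

For (iv), note that the graded endomorphism ring of $\Gam_\p R$ is the completion of the graded local ring $(H^*R)_\p$. Part (v) holds because $N$ is $\p$-local and derived $\p$-complete.

\begin{defi}
We say that $R$ is \emph{minimal at $\p$} if $\langle Q_\p\rangle$ has no localizing subcategories other than zero and itself.
\end{defi}

\begin{thm}[{\cite[\S\S4, 6, 7]{BIK}}]\label{thm:BIK}
Suppose that the noetherian ring spectrum $R$ is minimal at every prime. Then $W\mapsto\{M\mid\supp M\subseteq W\}$ is a bijection from subsets of $\Spech H^*R$ to localizing subcategories of $D(R)$. The specialization closed subsets correspond to the smashing subcategories. These are generated by compact objects, and correspond in turn to the thick subcategories of $D(R)^c$.
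\end{thm}

Now let $H$ be a flat affine group scheme over $k$. For an $H$-module $V$ we write $C(H,V)$ for the Hochschild complex, which computes $H^*(H,V)$; see \cite[I.4]{Jantzen}. It is exact in $V$, and commutes with filtered colimits and with base change. If $B$ is a commutative $H$-algebra then $C(H,B)$ is the totalization of a cosimplicial commutative ring, hence a ring spectrum. If $H'\subseteq H$ is a flat closed subgroup scheme with $H/H'$ affine, then
\begin{equation}\label{eq:shapiro}
C(H',B)\simeq C(H,\mathrm{ind}_{H'}^HB).
\end{equation}
In that case induction preserves finitely generated algebras, by faithfully flat descent.

\begin{thm}[{\cite{TvdK,vdK}}]\label{thm:CFG}
Let $k$ be noetherian and let $A$ be a finitely generated commutative $\GL_n$-algebra over $k$. Then $H^*(\GL_n,A)$ is a finitely generated $k$-algebra.
\end{thm}

It follows that $H^*(\GL_n,N)$ is a finitely generated $H^*(\GL_n,A)$-module for each finitely generated equivariant $A$-module $N$. To see this, apply the theorem to the graded algebra $A\oplus N$.

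Our inductions end with the following case.

\begin{prop}\label{prop:finite}
If $H$ is a finite group scheme over a field $k$, then $R=C(H,k)$ is minimal at every prime.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the homotopy category of complexes of injective $H$-modules. By \cite{BIKP} (see also \cite{BBIKP}), its $\p$-local and $\p$-torsion objects form a minimal localizing tensor ideal. There is a fully faithful tensor functor $\iota\colon D(R)\to\mathcal T$. Its right adjoint $\rho$ preserves coproducts and satisfies $\rho(\iota M\otimes X)\cong M\otimes\rho X$. If $0\ne M\in\langle Q_\p\rangle$, then $\iota Q_\p\in\langle\iota M\otimes X\mid X\in\mathcal T\rangle$. Applying $\rho$ gives $Q_\p\in\langle M\rangle$.
\end{proof}

\section{Descent of minimality}

General descent theorems for stratification are given in \cite{Descent,BHSZ}. We need a local one which identifies the parameter space at the same time. The primes lying over $\p$ are identified with each other by a connectedness argument, in the spirit of~\cite{Sanders}.

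\begin{lemma}\label{lem:descent}
Let $R\to R'$ be a map of noetherian ring spectra, and let $\q_1,\dots,\q_s$ be primes at which $R'$ is minimal. Let $N_1,\dots,N_s$ be $R'$-modules such that $H^*N_j$ is a module of finite length over $(H^*R')_{\q_j}$. If $Q_\p\in\thick(N_1,\dots,N_s)$ in $D(R)$, then $R$ is minimal at $\p$.
\end{lemma}

\begin{proof}
Let $Q_j\in D(R')$ be the Koszul object at $\q_j$, and let $\mathcal L_j$ be the localizing subcategory that it generates in $D(R)$. Then $N_j\in\mathcal L_j$. For $M\in D(R)$ we have
\begin{equation}\label{eq:implication}
M\otimes_RQ_j\ne0\quad\Longrightarrow\quad\mathcal L_j\subseteq\langle M\rangle .
\end{equation}
Indeed, $M\otimes_RQ_j$ then builds $Q_j$ in $D(R')$ by minimality, hence also in $D(R)$, and it lies in $\langle M\rangle$.

Suppose that $\mathcal L_i\neq\mathcal L_j$. Applying \eqref{eq:implication} in both directions shows that $Q_i\otimes_RQ_j=0$, and therefore $N_i\otimes_RQ_j=0$. Lemma~\ref{lem:basic}(v) for $R'$ now gives
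\[
\Hom_R^*(N_i,N_j)=\Hom^*_{R'}(N_i\otimes_RR',N_j)=0 .
\]
Group the $N_j$ according to the value of $\mathcal L_j$. The groups generate mutually orthogonal thick subcategories, so $Q_\p$ is a direct sum of one object from each. These summands are compact in $D(R_\p)$. Hence $\langle Q_\p\rangle$ is the product of the localizing subcategories they generate. By Lemma~\ref{lem:basic}(iv) only one summand is nonzero. After discarding the other groups we may assume that all $\mathcal L_j$ are equal, say to $\mathcal L$. Then $Q_\p\in\mathcal L$.

Let $0\ne M\in\langle Q_\p\rangle$. Since $M\otimes_R Q_\p\ne0$, we have $M\otimes_RN_j\neq0$ for some $j$, and so $M\otimes_RQ_j\neq0$. By \eqref{eq:implication} we get $Q_\p\in\mathcal L\subseteq\langle M\rangle$.
\end{proof}

Let $N$ be an $R'$-module whose cohomology is a module of finite length over $(H^*R')_\p$. It is supported at finitely many closed points of $\Spech (H^*R')_\p$, so it is a finite sum of modules each of finite length at a single prime. We apply the lemma to such modules without further comment.

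\begin{defi}
A map $R\to R'$ of noetherian ring spectra \emph{captures} $\p$ if $Q_\p$ lies in the thick subcategory of $D(R)$ generated by the $R'$-modules whose cohomology has finite length over $(H^*R)_\p$. If $R$ is an algebra over an algebraically closed field $k$, we call $\p$ \emph{rational} when $k(\p)^0=k$.
\end{defi}

\begin{cor}\label{cor:capture}
Let $R\to R'$ be a map of noetherian ring spectra over an algebraically closed field which captures the rational prime $\p$. If $R'$ is minimal at the rational primes over $\p$, then $R$ is minimal at $\p$.
\end{cor}

\begin{proof}
A module of finite length over $(H^*R)_\p$ is finite dimensional in each degree. So if it is also a module over $H^*R'$, the primes in its support are rational and lie over $\p$. Now apply Lemma~\ref{lem:descent}.
\end{proof}

Every prime can be made rational. The next argument adapts the passage to closed points of \cite{BIKP}.

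\begin{lemma}\label{lem:field}
Let $R$ be a ring spectrum over a field $k$, with $H^*R$ a finitely generated $k$-algebra. Suppose that $R\otimes_kK$ is minimal at its rational primes for every algebraically closed extension $K$ of $k$. Then $R$ is minimal at every prime.
\end{lemma}

\begin{proof}
Given $\p$, choose $c_1,\dots,c_d\in (H^*R)_\p$ of degree zero lifting a transcendence basis of $k(\p)^0$ over $k$. The module $(Q_\p\otimes_kk[t_1,\dots,t_d])/(t_i-c_i)_i$ is isomorphic to $Q_\p$ over $R$, and $t_i$ acts on its cohomology as $c_i$. So every nonzero polynomial in the $t_i$ acts invertibly on it.

Let $K$ be an algebraic closure of $k(t)=k(t_1,\dots,t_d)$. It follows that $Q_\p$ is a retract of $N=(Q_\p\otimes_kK)/(t_i-c_i)_i$, and that $H^*N=H^*Q_\p\otimes_{k(t)}K$. This module has a finite filtration by shifts of $k(\p)\otimes_{k(t)}K$. As $k(\p)^0$ is finite over $k(t)$, it has finite length over $(H^*R)_\p\otimes_kK$ and is supported at rational primes. Lemma~\ref{lem:descent} applies.
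\end{proof}

Our first supply of capturing maps comes from gradings. We refer to the extra grading as the \emph{weight}.

\begin{lemma}\label{lem:Gm}
Let $P=\bigoplus_{w\in\Z}P_w$ be a $\Z$-graded ring spectrum with $R=P_0$ noetherian. Suppose that $H^*P$ is generated over $H^*R$ by finitely many elements of non-negative cohomological degree. Then $R\to P$ captures every prime $\p$.
\end{lemma}

\begin{proof}
Choose elements $a_1,\dots,a_s$ of positive weight and $b_1,\dots,b_t$ of negative weight, all of even non-negative degree, such that $H^*P$ is a finite module over the polynomial ring $H^*R[a,b]$. Each $H^*P_w$ is a finite $H^*R$-module. We localize everything at $\p$.

Suppose first that some product $u=a_i^\alpha b_j^\beta$ of weight zero, with $\alpha,\beta>0$, lies outside $\p$. Then $a_i$ is a unit. If its degree is not zero, then $u$ has positive degree. In either case there is a unit $a$ of degree zero and of some weight $w>0$. The $P$-module $P/(a-1)$ is isomorphic over $R$ to $P_0\oplus\dots\oplus P_{w-1}$. So $Q_\p$ is a retract of $Q_\p\otimes_RP/(a-1)$, whose cohomology has finite length.

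Suppose now that all such products lie in $\p$. Let $N$ be a graded $P$-module built in finitely many steps from shifts and twists of $Q_\p\otimes_RP$. Let $a$ be one of the $a_i$, of weight $w$. We claim that the map $a^n\colon N_{-nw}\to N_0$ is zero in $D(R)$ for large $n$.

Consider the local cohomology triangle $\Gam_bN\to N\to\check N$ for the ideal $(b_1,\dots,b_t)$. The module $\check N$ is built from finitely many localizations of $N$, in each of which some $b_j$ is invertible. Since $a^\alpha b_j^\beta\in\p$ acts nilpotently on $N$, some power $a^e$ acts as zero on $\check N$. Hence $a^e\colon N\to N$ factors through $\Gam_bN$.

On the other hand $(\Gam_bN)_v=0$ for $v\ll0$. To see this, resolve $H^*N$ by finitely generated free modules $F_\bullet$ over the polynomial ring. The local cohomology module $H^i_{(b)}(H^*N)$ is a subquotient of $H^t_{(b)}(F_{t-i})$, whose weights are bounded below. Thus $a^e$ is zero on $N_v$ for $v\ll0$, and the claim follows.

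By the claim, $N_0$ is a retract of $(N/a^n)_0$. The same holds for the $b_j$ by symmetry. Starting from $Q_\p\otimes_RP$, cone off a large power of each $a_i$ and each $b_j$ in turn. The resulting $P$-module has $Q_\p$ as a retract over $R$. Its cohomology is finitely generated and is killed by powers of $\p$, the $a_i$ and the $b_j$, so it has finite length over $(H^*R)_\p$.
\end{proof}

\section{Almost solvable group schemes}

In this section $k$ is an algebraically closed field of characteristic $p>0$, and group schemes are affine and of finite type over $k$. The cohomology of a stabilizer need not be finitely generated. The following local form of Theorem~\ref{thm:CFG} is what survives.

\begin{defi}
Let $f\in H^*(H,k)$ have even degree. The pair $(H,f)$ is \emph{admissible} if $H^*(H,B)[f^{-1}]$ is a finitely generated $k$-algebra for every finitely generated commutative $H$-algebra $B$. We then write $R_H:=C(H,k)[f^{-1}]$.
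\end{defi}

As before, admissibility implies the corresponding finiteness for modules. If $H/H'$ is affine, then $H'$ together with the restriction of $f$ is again admissible, by \eqref{eq:shapiro}. For the next two lemmas we fix an admissible pair $(H,f)$ and a rational prime $\p$ of $H^*R_H$.

\begin{lemma}\label{lem:open}
Let $H'\subseteq H$ be an open subgroup with $(R_{H'})_\p\neq0$. Then $R_H\to R_{H'}$ captures $\p$.
\end{lemma}

\begin{proof}
Let $F'\subseteq F$ be the groups of components. Let $z_1,\dots,z_r$ generate the kernel of $H^*(F,k)\to H^*(F',k)$. Their images in $H^*R_H$ lie in $\p$, since they vanish in $H^*R_{H'}$.

The objects $k/(z_1,\dots,z_r)$ and $k[F/F']$ of $D^b(kF\text{-mod})$ have the same support. So they generate the same thick tensor ideal \cite{BCR,BIK2}. Inflate to $H$ and take derived invariants. This shows that $R_H/(z_1,\dots,z_r)$ lies in the thick subcategory generated by the $R_{H'}$-modules $C(H',V)[f^{-1}]$ with $V$ finite dimensional. Their cohomology is finitely generated over $H^*R_H$. Now tensor with $Q_\p$ and use Lemma~\ref{lem:basic}(i) and~(ii).
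\end{proof}

The idea of propagating a relation among classes of degree one by Steenrod operations goes back to Serre~\cite{Serre}.

\begin{lemma}\label{lem:Ga}
If $H$ has a quotient isomorphic to $\Ga$, then it has a normal subgroup scheme $H'$ with $H/H'\cong\Ga$ such that $R_H\to R_{H'}$ captures $\p$.
\end{lemma}

\begin{proof}
Let $\chi\colon H\to\Ga$ be a quotient map, and let $\lambda_j\in H^1(H,k)=\Hom(H,\Ga)$ be the class of $\chi^{p^j}$.

\emph{Step 1: we can choose $\chi$ so that every $\lambda_j$ acts as zero on $Q_\p$.}
Let $S\subseteq H^*(H,k)$ be the subring of $p$-th powers of even elements. The finitely generated algebra $H^*R_H$ is a finite module over the noetherian ring $S[f^{-p}]$. So the submodule generated by the $\lambda_j$ is finitely generated. After clearing denominators we find a relation
\[
s\lambda_m=\sum_{i<m}z_i\lambda_i\qquad\text{in }H^*(H,k),
\]
where $s$ is a power of $f^p$, and $s$ and the $z_i\in S$ have a common degree $2e$.

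The cohomology of a cosimplicial commutative $\mathbb F_p$-algebra carries Steenrod operations \cite{May,Priddy}. They are additive and satisfy the Cartan formula and the usual instability conditions, and the operation of degree zero is induced by Frobenius. For $z\in S$ of degree $2e$ this gives
\[
P^e(z\lambda_j)=z^p\lambda_{j+1}\quad(p\text{ odd}),\qquad Sq^{2e}(z\lambda_j)=z^2\lambda_{j+1}\quad(p=2).
\]
In the second formula the term $Sq^{2e-1}(z)\lambda_j^2$ vanishes because $z$ is a square. Applying these operations repeatedly, we obtain
\[
s^{p^j}\lambda_{m+j}=\sum_{i<m}z_i^{p^j}\lambda_{i+j}\qquad\text{for all }j\geq0 .
\]
Since $\p$ is rational, there are $c_i\in k$ with $z_i/s-c_i\in\p$. Put $\psi=\chi^{p^m}-\sum_{i<m} c_i\chi^{p^i}$, which is again a quotient map onto $\Ga$. In $H^*R_H$ the class of $\psi^{p^j}$ equals
\[
\sum_{i<m}(z_i/s-c_i)^{p^j}\lambda_{i+j}\in\p^{p^j}.
\]
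So there is a $j_0$ such that this class acts as zero on $Q_\p$ for all $j\ge j_0$. We replace $\chi$ by $\psi^{p^{j_0}}$.

Let $H'=\ker\chi$ and write $k[H/H']=k[y]$. Put $F_n=C(H,k[y]_{\le n})[f^{-1}]_\p$. Then $F_0=(R_H)_\p$, and the colimit of the $F_n$ is $(R_{H'})_\p$.

\emph{Step 2: the map $Q_\p\to Q_\p\otimes F_n$ is split injective for all $n$.}
We may take $n=p^a-1$. Let $V_j\subseteq k[y]$ be spanned by $1$ and $y^{p^j}$. Multiplication gives an isomorphism $\bigotimes_{j<a}\mathrm{Sym}^{p-1}V_j\cong k[y]_{\le n}$. Symmetrizing, we get an equivariant map
\[
k[y]_{\le n}\longrightarrow\bigotimes_{j<a}V_j^{\otimes(p-1)},\qquad 1\mapsto1\otimes\dots\otimes1 .
\]
The functor $C(H,-)$ preserves tensor products of modules that have a finite filtration with trivial quotients. It therefore suffices to split each map $Q_\p\to Q_\p\otimes C(H,V_j)$. But $V_j$ is the self-extension of $k$ with class $\lambda_j$, so this map splits by Step~1.

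\emph{Step 3: some $F_n$ is isomorphic to an $R_{H'}$-module.}
Consider the finitely generated graded $H$-algebra $B=\bigoplus_nk[y]_{\le n}$. Taking leading terms maps it onto $k[y]$ with the trivial action. By admissibility, $(H^*R_H)[y]$ is a finite module over $H^*(H,B)[f^{-1}]$. Since $k(\p)[y]$ is not finite over $k(\p)$, there are $q>0$ and $z\in H^*(H,k[y]_{\le q})$ whose leading coefficient lies outside $\p$.

Multiplication by $z$ maps $F_n$ to $F_{n+q}$, up to a shift, and induces isomorphisms on the successive quotients of these filtrations. Hence the composite $F_{q-1}\to(R_{H'})_\p\to(R_{H'})_\p/z$ is an isomorphism.

Thus $Q_\p\otimes F_{q-1}$ is an $R_{H'}$-module. Its cohomology has finite length over $(H^*R_H)_\p$, and by Step~2 it has $Q_\p$ as a retract.
\end{proof}

\begin{thm}\label{thm:solvable}
If $(H,f)$ is admissible and $H$ is almost solvable, then $R_H$ is minimal at every rational prime.
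\end{thm}

\begin{proof}
We use induction on $\dim H$, and then on the order of the group of components $F$. Dimension zero is Proposition~\ref{prop:finite}. So let $\dim H>0$ and let $\p$ be rational. By Corollary~\ref{cor:capture} it suffices to find a subgroup scheme $H'$, earlier in the induction and with $H/H'$ affine, such that $R_H\to R_{H'}$ captures $\p$.

By Lemma~\ref{lem:open} we may assume that
\begin{equation}\label{eq:noopen}
(R_{H'})_\p=0\quad\text{for every proper open subgroup }H'.
\end{equation}
Restriction to an open subgroup of index prime to $p$ is injective on cohomology, so $F$ is a $p$-group.

The quotient $\bar H$ of $H$ by a large Frobenius kernel is smooth, and $\bar H^\circ$ is solvable. Let $E$ be the quotient of $\bar H$ by the unipotent radical of $\bar H^\circ$. It is an extension of $F$ by a torus $T$. There are three cases.

Suppose $T$ is trivial. Then $\Hom(\bar H^\circ,\Ga)$ is a nonzero $\mathbb F_p$-vector space, so it contains a nonzero element $\psi$ fixed by the $p$-group $F$. The obstruction to extending $\psi$ to $\bar H$ lies in $H^2(F,k)=H^2(F,\mathbb F_p)\otimes k$. It is killed by composing $\psi$ with a suitable nonzero additive polynomial. Hence $H$ has a quotient $\Ga$, and Lemma~\ref{lem:Ga} applies.

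Suppose $F$ fixes a nontrivial character of $T$. As $H^2(F,k^\times)$ is torsion, a power of this character extends to $E$. This gives a quotient map $\chi\colon H\to\Gm$. For $H'=\ker\chi$ we have $R_{H'}=\bigoplus_wC(H,\chi^w)[f^{-1}]$, and Lemma~\ref{lem:Gm} applies.

Suppose finally that $T$ is nontrivial and $F$ fixes no nontrivial character. The class of $E$ in $H^2(F,T(k))$ is torsion and $T(k)$ is divisible, so some finite subgroup $\tilde F\subseteq E$ maps onto $F$. Let $H'$ be its preimage in $H$. Then $H/H'\cong T/(T\cap\tilde F)$ is affine and $\dim H'<\dim H$. Decompose $k[H/H']$ into weight spaces for $T$. The weight zero part is $k$, and the rest is a sum of modules induced from the stabilizers of nontrivial characters. These stabilizers are proper open subgroups. So \eqref{eq:noopen} shows that $(R_H)_\p\to(R_{H'})_\p$ is an isomorphism, and $\p$ is captured.
\end{proof}

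\section{Orbits and localizing subcategories}

In the next three lemmas $k$ is an algebraically closed field of characteristic $p>0$, the group is $G=\GL_n$, and $A$ is a finitely generated commutative $G$-algebra. We write $R=C(G,A)$ and $X=\Spec A$. The first is a derived form of the Artin--Rees lemma.

\begin{lemma}\label{lem:rees}
Let $I\subseteq A$ be a $G$-stable ideal, and let $\p$ be a prime of $H^*R$ with $H^*(G,A/I)_\p\ne0$. Then $R\to C(G,A/I)$ captures $\p$.
\end{lemma}

\begin{proof}
Let $P=\bigoplus_{w\in\Z}C(G,I^w)$, where $I^w=A$ for $w\le0$. Let $\tau$ be the element $1\in A$ placed in weight $-1$. By Theorem~\ref{thm:CFG} for the Rees algebra, $H^*P$ is generated over $H^*R$ by $\tau$ and finitely many elements $t_1,\dots,t_m$ of weights $w_i>0$. The elements $a_i=\tau^{w_i}t_i\in H^*R$ vanish in $H^*(G,A/I)$, so they lie in $\p$.

Consider the graded module $N=P/(t_1,\dots,t_m)$. Its cohomology is finitely generated and the $t_i$ act nilpotently on it. Hence $N_w=0$ for $w\gg0$. In weights $w\le0$ the modules $P$ and $N$ do not change when $\tau$ is inverted. Hence $N_0\cong R/(a_1,\dots,a_m)$. Finally, the cone of $\tau\colon N_{w+1}\to N_w$ is built from finitely many of the modules $(P/\tau)_j=C(G,I^j/I^{j+1})$. Therefore
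\[
R/(a_1,\dots,a_m)\in\thick\big(C(G,I^j/I^{j+1})\mid j\ge0\big).
\]
The modules on the right are $C(G,A/I)$-modules with finitely generated cohomology over $H^*R$. Tensor with $Q_\p$ and use Lemma~\ref{lem:basic}(i) and~(ii).
\end{proof}

Call a prime $\p$ of $H^*R$ \emph{primitive} if $H^*(G,A/I)_\p=0$ for every nonzero $G$-stable ideal $I$.

\begin{lemma}\label{lem:orbit}
Let $\p$ be rational and primitive. Then $X$ is integral and has an open orbit $G/H$. Moreover there is an even class $f\notin\p$ which vanishes on the reduced complement of this orbit, such that $(H,f)$ is admissible and $R[f^{-1}]\simeq R_H$.
\end{lemma}

\begin{proof}
Suppose $II'=0$ for nonzero $G$-stable ideals $I$ and $I'$. Then $I$ is a module over $A/I'$, so $H^*(G,I)_\p$ and $H^*(G,A/I)_\p$ both vanish. This is impossible, as $(H^*R)_\p\neq0$. The minimal primes of $A$ are $G$-stable and some product of them is zero, so $A$ is a domain.

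Let $U\subseteq X$ be a nonempty invariant open subset, and let $J$ be the radical ideal of its complement. Choose an even class $f\notin\p$ that vanishes in $H^*(G,A/J)$. Then $f$ is nilpotent in each $H^*(G,A/J^e)$. Let $A'$ be any commutative $G$-algebra over $A$, and let $U'\subseteq\Spec A'$ be the preimage of $U$. The cone of $A'\to R\Gamma(U',\mathcal O)$ has finitely many cohomology modules, and each is a union of equivariant submodules killed by powers of $J$. Therefore
\begin{equation}\label{eq:localization}
C(G,A')[f^{-1}]\simeq R\Gamma([U'/G],\mathcal O)[f^{-1}].
\end{equation}

Take $A'=A$. By \eqref{eq:localization}, every invariant rational function $h$ on $X$ defines an element of degree zero in $(H^*R)_\p$. This element is a unit if $h\ne0$, since we can shrink $U$. So the field of invariant rational functions embeds in $k(\p)^0=k$. By Rosenlicht's theorem~\cite{Rosenlicht}, $X$ has an open orbit. Take $U$ to be this orbit, say $U=G/H$. Then \eqref{eq:localization} reads $R[f^{-1}]\simeq C(H,k)[f^{-1}]$.

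It remains to prove admissibility. A finitely generated $H$-algebra $B$ gives a $G$-scheme $U'=G\times^H\Spec B$ which is affine and of finite type over $U$. For a large enough finitely generated $G$-stable $A$-subalgebra $A'\subseteq\Gamma(U',\mathcal O)$, the preimage of $U$ in $\Spec A'$ is $U'$. So $H^*(H,B)[f^{-1}]\cong H^*(G,A')[f^{-1}]$ by \eqref{eq:localization}, and this algebra is finitely generated by Theorem~\ref{thm:CFG}.
\end{proof}

\begin{lemma}\label{lem:smooth}
In the situation of Lemma~\ref{lem:orbit}, suppose that $H$ is smooth. Then $X=G/H$ and $R\simeq C(\pi_0H,k)$.
\end{lemma}

\begin{proof}
Let $x$ be a point of the open orbit with stabilizer $H$, and suppose that this orbit is not all of $X$. By Kempf's theorem \cite[\S3]{Kempf} there is a cocharacter $\mu$ of $G$ with the following two properties. The limit $\lim_{t\to0}\mu(t)x$ exists and lies outside the orbit, and $H(k)$ is contained in the parabolic subgroup $P(\mu)$. Since $H$ is smooth, $H\subseteq P(\mu)$ as group schemes.

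So the homomorphisms $h\mapsto\mu(t)h\mu(t)^{-1}$, together with their fixed points $\mu(t)x$, extend to a family over the affine line. This family induces a map
\[
H^*(G,A)\longrightarrow H^*(H,k)[t].
\]
Inner automorphisms act trivially on $H^*(G,A)$, so the specializations at all $t\in k^\times$ agree. Hence they also agree with the specialization at $t=0$, which kills $f$. Thus $f$ restricts to zero in $H^*(H,k)$. This contradicts $R_H\simeq R[f^{-1}]\ne0$.

Therefore $G/H=X$ is affine, and $H^\circ$ is reductive by~\cite{Richardson}. Then $H^*(H^\circ,k)=k$ by \cite[II.4.11]{Jantzen}, so inflation $C(\pi_0H,k)\to C(H,k)\simeq R$ is an equivalence.
\end{proof}

We can now prove the classification.

\begin{thm}\label{thm:main}
Let $k$ be a commutative noetherian ring, and let $G\subseteq\GL_n$ be a flat closed subgroup scheme with $\GL_n/G$ affine. Let $A$ be a finitely generated commutative $G$-algebra such that the stabilizer of each geometric point of $\Spec A$ is smooth or almost solvable. Then the assignments
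\[
\mathcal L\mapsto\bigcup_{M\in\mathcal L}\supp M\qquad\text{and}\qquad W\mapsto\{M\mid\supp M\subseteq W\}
\]
are mutually inverse bijections between the localizing subcategories of $D(C(G,A))$ and the subsets of $\Spech H^*(G,A)$.
\end{thm}

\begin{proof}
Inducing $A$ to $\GL_n$ changes neither the derived invariants nor the stabilizers, so we may take $G=\GL_n$. By Theorems~\ref{thm:CFG} and~\ref{thm:BIK} we must show that $R=C(G,A)$ is minimal at each prime $\p$. The hypothesis on stabilizers passes to quotients of $A$ and is stable under base change.

We first reduce to a field. Let $\mathfrak s\subseteq k$ be the preimage of $\p$, with generators $s_1,\dots,s_r$. The Koszul complex $A/(s_1,\dots,s_r)$ has finitely generated cohomology, killed by $\mathfrak s$. So $R/(s_1,\dots,s_r)$ is finitely built from $C(G,A/\mathfrak sA)$-modules with finitely generated cohomology. It follows that $R\to C(G,A/\mathfrak sA)$ captures $\p$. By Lemma~\ref{lem:descent} we may replace $k$ by $k/\mathfrak s$, and then by its field of fractions.

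In characteristic zero $R$ is the ordinary noetherian ring $A^G$, and Neeman's theorem~\cite{Neeman} applies. In characteristic $p$, Lemma~\ref{lem:field} lets us assume that $k$ is algebraically closed and $\p$ is rational.

Choose a $G$-stable ideal $I$ which is maximal subject to $H^*(G,A/I)_\p\ne0$. Every prime of $H^*(G,A/I)$ over $\p$ is primitive. By Lemma~\ref{lem:rees} and Corollary~\ref{cor:capture} we may therefore assume that $\p$ is primitive. Let $(H,f)$ be as in Lemma~\ref{lem:orbit}. If $H$ is almost solvable, Theorem~\ref{thm:solvable} finishes the proof. If $H$ is smooth, use Lemma~\ref{lem:smooth} and Proposition~\ref{prop:finite}.
\end{proof}

The remaining assertions of Theorem~\ref{thm:BIK} give the following.

\begin{cor}\label{cor:telescope}
Under the hypotheses of Theorem~\ref{thm:main}, the thick subcategories of perfect $C(G,A)$-modules correspond to the specialization closed subsets of $\Spech H^*(G,A)$. Every smashing subcategory of $D(C(G,A))$ is generated by compact objects. \qed
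\end{cor}

\begin{cor}\label{cor:graded}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that the $k$-algebra $A$ is graded by an abelian group $\Lambda$ and that $G$ preserves the grading. Then the twist-closed localizing subcategories of the derived category of $\Lambda$-graded $C(G,A)$-modules correspond bijectively to the sets of $(\Lambda\times\Z)$-homogeneous primes of $H^*(G,A)$.
\end{cor}

\begin{proof}
The degrees occurring in $A$ generate a finitely generated subgroup, and graded modules split according to its cosets. So we may assume that $\Lambda$ is finitely generated. Write $R=C(G,A)$, and let $U$ be the functor that forgets the grading. Its right adjoint preserves coproducts and sends $UM$ to the sum of all twists of $M$. Hence a twist-closed localizing subcategory $\mathcal L$ contains $M$ if and only if $UM\in\langle U\mathcal L\rangle$. By Theorem~\ref{thm:main}, $\mathcal L$ is determined by the support of $U\mathcal L$.

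For a prime $\q$ of $H^*R$, let $c(\q)$ be the prime generated by its bihomogeneous elements. The graded Koszul object at a bihomogeneous prime $\p$ has support $c^{-1}(\p)$. So it remains to show that each set $\supp UM$ is a union of fibres of $c$.

The inclusion and the coaction are two ring maps $R\to R[\Lambda]$, and the two base changes of $UM$ are isomorphic. Any $R$-module generates the same localizing subcategory as the Koszul objects in its support. So the support of its base change is the preimage of its support. Thus $\supp UM$ has the same preimage under both maps.

Now let $c(\q)=c(\q')=\p$. Let $K$ be the bigraded residue field at $\p$, and let $K_0$ be its part of $\Lambda$-degree zero. The two maps make $K[\Lambda]$ a nonzero free module over $K\otimes_{K_0}K$. Since $K_0$ is a graded field, some prime of $H^*R[\Lambda]$ pulls back to $\q$ under the first map and to $\q'$ under the second. Hence $\q$ lies in $\supp UM$ if and only if $\q'$ does.
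\end{proof}

\begin{remark}\label{rem:open}
The hypothesis on stabilizers enters only in the last two sentences of the proof of Theorem~\ref{thm:main}. To remove it, it would suffice to prove Theorem~\ref{thm:solvable} for admissible pairs in which $H$ is neither smooth nor almost solvable. We do not know how to do this. An example of such a group scheme is $\alpha_p^2\rtimes\SL_2$.
\end{remark}

\section{An application to the cohomology of reductive groups}\label{sec:appl}

Quillen~\cite{Quillen} showed that the Krull dimension of the mod $p$ cohomology of a finite group equals its $p$-rank. The reduction to orbits gives a version of this for reductive groups.

\begin{thm}\label{thm:quillen}
Let $G$ be a reductive group over an algebraically closed field $k$ of characteristic $p>0$, acting with smooth stabilizers on an affine scheme $\Spec A$ of finite type. Let $\mathfrak m$ be a maximal ideal of $A^G$, and let $x$ be a point of the closed orbit over $\mathfrak m$. Then restriction
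\[
H^*(G,A)/\mathfrak mH^*(G,A)\longrightarrow H^*(G_x,k)\cong H^*(\pi_0G_x,k)
\]
is finite and has nilpotent kernel. In particular, the Krull dimension of the source is the $p$-rank of $\pi_0G_x$.
\end{thm}

\begin{proof}
We may take $G=\GL_n$. The isomorphism was established in the proof of Lemma~\ref{lem:smooth}, and finiteness follows from Theorem~\ref{thm:CFG}.

Let $\p$ be a rational prime containing $\mathfrak m$, and choose a $G$-stable ideal $I$ maximal subject to $H^*(G,A/I)_\p\ne0$. Then $\p$ is the preimage of a rational primitive prime of $H^*(G,A/I)$. By Lemma~\ref{lem:smooth}, $\Spec A/I$ is a closed orbit. It lies over $\mathfrak m$, so it is the orbit of $x$. Thus the kernel of restriction lies in every rational prime of the source. By the Nullstellensatz it is nilpotent. The last assertion is now Quillen's theorem.
\end{proof}

\begin{cor}\label{cor:bounded}
In the setting of Theorem~\ref{thm:quillen}, we have $H^i(G,A)=0$ for all large $i$ if and only if $\pi_0G_x$ has order prime to $p$ for every point $x$ with closed orbit. In that case the localizing subcategories of $D(C(G,A))$ correspond to the subsets of $\Spec A^G$.
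\end{cor}

\begin{proof}
The finitely generated algebra $H^*(G,A)$ is bounded exactly when every rational prime contains $H^{>0}(G,A)$. By Theorem~\ref{thm:quillen} this means that all the $p$-ranks vanish. Then $\Spech H^*(G,A)=\Spec A^G$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}
Let $\Spec A$ be the scheme of $n$-dimensional representations of a finitely generated associative algebra over an algebraically closed field of characteristic $p$. The group $\GL_n$ acts by conjugation. The stabilizers are unit groups of finite dimensional algebras, so they are smooth and connected. Corollary~\ref{cor:bounded} therefore applies, however singular $A$ may be.
\end{example}

\begin{example}
Let $\SL_2$ act on the polynomial ring $A=\Z[a_0,\dots,a_d]$ of coefficients of a binary form of degree $d$. Stabilizers can now be non-reduced and of positive dimension. For instance, in characteristic $p$ the form $x^py^p$ is fixed by the diagonal torus and by the first Frobenius kernel. But over a field every proper subgroup scheme of $\SL_2$ is almost solvable. So for every $d$, Theorem~\ref{thm:main} classifies the localizing subcategories of $D(C(\SL_2,A))$ by the subsets of $\Spech H^*(\SL_2,A)$. Corollary~\ref{cor:graded} gives the corresponding statement for modules graded by degree in the $a_i$.
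\end{example}

\end{document}
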